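\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,bm}
\usepackage[authoryear,round]{natbib}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\E}{{\rm E}}
\newcommand{\Cum}{{\rm Cum}}
\newcommand{\Var}{{\rm Var}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\X}{\mathcal X}
\newcommand{\ind}{\mathbb I}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\tolaw}{\stackrel{\mathcal L}{\longrightarrow}}

\title{A Short Proof of Asymptotic Normality\\ for Parametric Generalized Spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
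\maketitle

\begin{abstract}
Generalized spectra describe serial dependence through characteristic functions, so they exist for arbitrarily heavy tails. Goto and Bernard (2026) fit parametric families of such spectra by least squares on a grid and state that the estimator is asymptotically normal. This article gives a short, self-contained proof with the same limiting covariance. A single induction bounds the cumulants of all orders, and no indecomposable partitions are needed. For a correctly specified model, the proof uses no H\"older exponent and no growth rate for the grid size $M_n$. For a misspecified model, we give a necessary and sufficient condition for the stated limit. It holds if $n^{-1/2}M_n^{\beta}\to\infty$, where $\beta$ is the H\"older exponent in the characteristic-function arguments. This is the original condition when $\beta=1$. For $\beta<1$, a counterexample shows that the original statement is false under misspecification and that our rate is sharp.
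\end{abstract}

\section{Introduction}\label{sec1}

Many estimators in time series analysis are driven by weighted sums of periodogram ordinates, known as spectral means. When the data have no moments, the classical spectrum is unavailable, but one can work with the bounded series $e^{iuZ_t}$. Their cross-spectra form the \emph{generalized spectrum} of \cite{h99}.

Central limit theorems for spectral means have a long history. \cite{b81} and \cite{d85} treated stationary processes by the method of cumulants, and \cite{c88} studied least squares fitting of classical spectra. \cite{gk13} allowed general arrays of weights for linear processes. For the generalized spectrum, \cite{gb26} introduced a least squares estimator, and their Theorem~4.2 asserts its asymptotic normality. We know of no proof other than theirs. It expands cumulants over indecomposable partitions, first of a table of eight Fourier transforms for consistency, and then of tables of arbitrary size for normality. The latter step rests on a count of the frequency constraints that each partition imposes. H\"older estimates for Riemann sums are carried through every stage.

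The purpose of this article is to give a simpler proof. We keep the method of cumulants and the usual linearization of the score, and we make three changes. First, we split one product at a time instead of expanding all products at once. The cumulant bound for Fourier transforms reproduces itself under this operation, which gives the bounds of all orders by a short induction (Lemma~\ref{lem:cum}). Second, the squared periodogram does not involve the parameter, so we discard it and never meet the eight-fold table. Third, we center the estimator at the minimizer of the discretized population criterion. Riemann sums then need only converge, and rates enter in one deterministic estimate at the end.

The last change also reveals an error in the statement of \citet[Theorem~4.2]{gb26}. That statement allows misspecified models and assumes $n^{-1/2}M_n\to\infty$. We prove it as stated when the model is correctly specified, and also when the spectra are locally Lipschitz off their singular set. In the remaining case it is false without a finer grid (Proposition~\ref{prop}). We prove it there under the sharp growth rate. We also show that, under the original hypotheses alone, the stated normal limit always holds after a deterministic recentering.

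Several ingredients are classical, and we reprove those we use. The expansion \eqref{dft} is Theorem~4.3.2 of \cite{b81}. The identity \eqref{prod} is the case of one two-factor product in the formula of \cite{ls59}. The inequality \eqref{conv} is a discrete analogue of the convolution inequalities used by \cite{d83}. The idea that a suitable cumulant bound passes to products appears, in another setting, in \cite{f18}. We have not seen these ingredients combined into the induction below.

Section~\ref{sec2} fixes notation. Section~\ref{sec3} states three lemmas and the main theorem. Section~\ref{sec4} presents the counterexample. All proofs are in Appendix~\ref{app}.

\section{Generalized spectrum}\label{sec2}

Let $\{Z_t\}$ be a real, strictly stationary process. For $k\geq2$, $\bm\ell\in\mathbb Z^{k-1}$ and $\bm u\in\mathbb R^k$, put
\[
c_k(\bm\ell;\bm u)\coloneqq\Cum\big(e^{iu_1Z_{\ell_1}},\ldots,e^{iu_{k-1}Z_{\ell_{k-1}}},e^{iu_kZ_0}\big).
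\]
Cumulants are multilinear, with no complex conjugation. Throughout we impose the dependence condition of \cite{gb26}:
\begin{equation}\label{sum}
\sum_{\bm\ell\in\mathbb Z^{k-1}}\Big(1+\sum_{m=1}^{k-1}|\ell_m|\Big)\sup_{\bm u\in\mathbb R^k}|c_k(\bm\ell;\bm u)|<\infty\qquad\text{for every }k\geq2.
\end{equation}
The generalized spectrum of order $k$ is
\[
f(\omega_1,\ldots,\omega_{k-1};\bm u)\coloneqq\frac1{(2\pi)^{k-1}}\sum_{\bm\ell}c_k(\bm\ell;\bm u)\,e^{-i\sum_m\ell_m\omega_m}.
\]
The series converges uniformly, so these spectra are bounded and continuous. We write $x=(\lambda,u,v)$, and $f(x)=f(\lambda;u,v)$ for the spectrum of order two.

For $j\in\mathbb Z$, let $\lambda_j\coloneqq2\pi j/n$, and define the Fourier transform and the periodogram by
\[
d_j(u)\coloneqq\sum_{t=1}^ne^{iuZ_t}e^{-it\lambda_j},\qquad
I_n(\lambda_j;u,v)\coloneqq\frac{d_j(u)\,d_{-j}(v)}{2\pi n}.
\]
Note that $\overline{I_n(x)}=I_n(-x)$. Congruences between frequency indices are modulo $n$.

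Fix $L>0$ and integers $M_n\to\infty$. Let $\mu$ be Lebesgue measure on $\X\coloneqq[0,2\pi]\times[-L,L]^2$. Let $\mu_n$ put mass $8\pi L^2/(nM_n^2)$ on each grid point
\[
\Big(\lambda_j,\;-L+\frac{2Li_1}{M_n},\;-L+\frac{2Li_2}{M_n}\Big),\qquad 1\leq j\leq n-1,\quad 1\leq i_1,i_2\leq M_n .
\]

\section{Estimation of unknown parameter}\label{sec3}

Consider a family $\mathcal F=\{f_\theta:\theta\in\Theta\}$ with $\Theta\subset\mathbb R^d$ compact, and set
\[
D(h,f_\theta)\coloneqq\int|h-f_\theta|^2\dd\mu,\qquad D_n(h,f_\theta)\coloneqq\int|h-f_\theta|^2\dd\mu_n .
\]
Let $\theta_0$, $\theta_n$ and $\hat\theta_n$ be minimizers over $\Theta$ of
\[
D(f,f_\theta),\qquad D_n(f,f_\theta)\qquad\text{and}\qquad D_n(I_n,f_\theta),
\]
respectively, with $\hat\theta_n$ measurable. Thus $\hat\theta_n$ is the estimator of \cite{gb26}, $\theta_0$ is their target, and $\theta_n$ is a deterministic grid version of $\theta_0$.

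Fix a closed set $\mathcal S\subset[-L,L]^2$ of Lebesgue measure zero. We call a function $g_\theta(x)$ on $\Theta\times\X$ \emph{regular} if it is bounded, and jointly continuous at every point with $(u,v)\notin\mathcal S$. Sums, products and conjugates of regular functions are regular. The symbol $\nabla$ denotes differentiation in $\theta$.

\begin{assumption}\label{as1}\;
\begin{enumerate}
\item[$(a)$] For each $x$, $f_\theta(x)$ is twice differentiable in $\theta$, and $f_\theta$, $\nabla f_\theta$, $\nabla^2f_\theta$ are regular.
\item[$(b)$] The minimizer $\theta_0$ is unique and lies in the interior of $\Theta$.
\item[$(c)$] The matrix $\bm J\coloneqq\int\nabla^2|f-f_\theta|^2\big|_{\theta=\theta_0}\dd\mu$ is invertible.
\end{enumerate}
\end{assumption}

The first lemma is the core of the proof. We call $d_j(u)$ a \emph{linear variable}, of frequency $j$. A \emph{quadratic variable} is one of the form
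\[
Q=\frac1n\sum_{j=0}^{n-1}a_j\,d_j(u)\,d_{-j}(v),\qquad u,v\in\mathbb R,\quad a_j\in\mathbb C,\quad |a_j|\leq1,
\]
with non-random $a_j$, and we assign it frequency $0$. Put $w(j)\coloneqq1+n\,\ind\{j\equiv0\}$.

\begin{lem}\label{lem:cum}
For each $k\geq1$ there is a constant $C_k$ such that, for all $n$ and all linear or quadratic variables $V_1,\ldots,V_k$ of frequencies $j_1,\ldots,j_k$,
\[
|\Cum(V_1,\ldots,V_k)|\leq C_k\,w(j_1+\cdots+j_k).
\]
In particular, joint cumulants of quadratic variables are $O(n)$.
\end{lem}

To describe the limiting covariance, let $\delta$ be the $2\pi$-periodic Dirac function and put
\begin{align*}
K(x,x')\coloneqq{}&\delta(\lambda-\lambda')f(\lambda;u,v')f(-\lambda;v,u')
+\delta(\lambda+\lambda')f(\lambda;u,u')f(-\lambda;v,v')\\
&+f(\lambda,-\lambda,\lambda';u,v,u',v').
\end{align*}
For $g:\X\to\mathbb C^d$, write $g^+=g$ and $g^-=\bar g$, and define
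\[
\Sigma(g)\coloneqq2\pi\sum_{\sigma,\sigma'\in\{+,-\}}\iint K(\sigma x,\sigma'x')\,g^\sigma(x)\,g^{\sigma'}(x')^\top\dd\mu(x)\dd\mu(x').
\]
Frequencies range over $(0,2\pi)$, so each Dirac term is an integral along $\lambda'=\lambda$ or $\lambda'=2\pi-\lambda$.

\begin{lem}\label{lem:clt}
Let $g$ be regular with values in $\mathbb C^d$, and let $t_n\to t$ be a deterministic sequence in $\Theta$. Then
\[
\xi_n\coloneqq2\sqrt n\,\Re\int(I_n-f)\,g_{t_n}\dd\mu_n\tolaw\mathcal N\big(0,\Sigma(g_t)\big).
\]
\end{lem}

\begin{lem}\label{lem:ulln}
If $g$ is regular, then $\sup_{\theta\in\Theta}\big|\int(I_n-f)\,g_\theta\dd\mu_n\big|\to0$ in probability.
\end{lem}

The next assumption serves only to compare $\theta_n$ with $\theta_0$ when $f\notin\mathcal F$. Let $\mathcal S_\varepsilon$ be the set of points of $[-L,L]^2$ at distance at most $\varepsilon$ from $\mathcal S$.

\begin{assumption}\label{as2}
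The Lebesgue measure of $\mathcal S_\varepsilon$ is $O(\varepsilon)$. There are $\alpha,\beta\in(0,1]$, $\tau\in[0,1)$ and $C>0$ such that each $h\in\{f,f_{\theta_0},\nabla f_{\theta_0}\}$ satisfies
\begin{equation}\label{holder}
\|h(x)-h(x')\|\leq C\varepsilon^{-\tau}\big(|\lambda-\lambda'|^\alpha+\|(u,v)-(u',v')\|^\beta\big)
\end{equation}
for all $\varepsilon\in(0,1]$ and all $x,x'\in\X$ with $(u,v),(u',v')\notin\mathcal S_\varepsilon$.
\end{assumption}

\begin{theorem}\label{thm}
Suppose that \eqref{sum} and Assumption~\ref{as1} hold and that $M_n\to\infty$. Put $\bm I\coloneqq\Sigma(\overline{\nabla f_{\theta_0}})$.
\begin{enumerate}
\item[{\rm(i)}] We have $\sqrt n(\hat\theta_n-\theta_n)\tolaw\mathcal N(0,\bm J^{-1}\bm I\bm J^{-1})$. Consequently,
\begin{equation}\label{main}
\sqrt n(\hat\theta_n-\theta_0)\tolaw\mathcal N(0,\bm J^{-1}\bm I\bm J^{-1})
\end{equation}
holds if and only if $\sqrt n(\theta_n-\theta_0)\to0$.
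\item[{\rm(ii)}] If $f\in\mathcal F$, then $\theta_n=\theta_0$ for all large $n$, so \eqref{main} holds.
\item[{\rm(iii)}] Under Assumption~\ref{as2}, $\theta_n-\theta_0=O(n^{-\alpha}+M_n^{-\beta})$. Hence \eqref{main} holds if $\alpha>1/2$ and $n^{-1/2}M_n^\beta\to\infty$.
\end{enumerate}
\end{theorem}

\begin{remark}
The matrices $\bm J$ and $\bm I$ are those of \cite{gb26}. Expanding $|f-f_\theta|^2$ gives their three integrals for $\bm J$. The terms $(\sigma,\sigma')=(+,+),(+,-),(-,+),(-,-)$ of $\bm I$ are their $L_1,L_2,L_3,L_4$, in this order.
\end{remark}

\begin{remark}\label{rem:hyp}
The hypotheses of \citet[Theorem~4.2]{gb26} imply ours. They include \eqref{sum}, compactness of $\Theta$, Assumption~\ref{as1}$(b)$--$(c)$ and the bound on the measure of $\mathcal S_\varepsilon$. They require $f_\theta$ and its first two derivatives to be bounded, and jointly H\"older in $(\theta,x)$ off each $\mathcal S_\varepsilon$, which gives Assumption~\ref{as1}$(a)$. They assume \eqref{holder} with one triple of exponents for the model and another for $f$. Take for $\alpha$ and $\beta$ the smaller, and for $\tau$ the larger, of the two values. Their condition on the exponents then reads $\min\{\alpha,\beta\}/(1+\tau)>1/2$, which forces $\alpha>1/2$ and $\tau<1$. Their grid condition is $n^{-1/2}M_n\to\infty$. We do not use their H\"older condition on the spectrum of order four.
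\end{remark}

Theorem~\ref{thm} and Remark~\ref{rem:hyp} give the following at once.

\begin{corollary}\label{cor}
Under the hypotheses of \citet[Theorem~4.2]{gb26}, the conclusion \eqref{main} of that theorem holds if $f\in\mathcal F$, or if $\beta=1$, or if $n^{-1/2}M_n^\beta\to\infty$. In all cases it holds with $\theta_n$ in place of $\theta_0$.
\end{corollary}

\section{Size of the grid}\label{sec4}

The proof in \cite{gb26} bounds the mean of the normalized score by an expression containing $n^{1/2}M_n^{-\beta/(1+\tau)}$. The condition $n^{-1/2}M_n\to\infty$ does not force this term to vanish unless $\beta=1$ and $\tau=0$. Corollary~\ref{cor} covers every case in which the term does vanish, and it removes the loss due to $\tau$. The next example shows that the loss due to $\beta$ is real.

\begin{example}\label{ex}
Let $L=\pi$ and $\beta\in(1/2,1)$. The model consists of the i.i.d.\ Bernoulli sequences with variance $\theta\in\Theta=[1/16,3/16]$, whose spectra are
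\[
f_\theta(\lambda;u,v)=\frac{\theta}{2\pi}(e^{iu}-1)(e^{iv}-1).
\]
The data are i.i.d.\ copies of a heavy-tailed count $Z$ with
\[
{\rm P}(Z=0)={\rm P}(Z=1)=\frac14,\qquad {\rm P}(Z=2^k)=\frac{2^\beta-1}{2}\,2^{-k\beta}\quad(k\geq1).
\]
\end{example}

\begin{proposition}\label{prop}
In Example~\ref{ex}, let $M_n\to\infty$ along powers of two. Then \eqref{main} holds if and only if $n^{-1/2}M_n^\beta\to\infty$. If $M_n\asymp n^c$ with $1/2<c<1/(2\beta)$, then every hypothesis of \citet[Theorem~4.2]{gb26} is satisfied, yet $\sqrt n(\hat\theta_n-\theta_0)\to+\infty$ in probability.
\end{proposition}

\appendix
\section{Proofs}\label{app}

The letter $C$ denotes constants that do not depend on $n$.

\subsection{Preliminary identities}

\emph{Fourier transforms.} For $k\geq2$, uniformly in all arguments,
\begin{equation}\label{dft}
\Cum\big(d_{j_1}(u_1),\ldots,d_{j_k}(u_k)\big)
=(2\pi)^{k-1}n\,\ind\{j_1+\cdots+j_k\equiv0\}\,f(\lambda_{j_1},\ldots,\lambda_{j_{k-1}};\bm u)+O(1).
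\end{equation}
Indeed, by multilinearity and stationarity, the left side equals
\[
\sum_{\bm\ell}c_k(\bm\ell;\bm u)\,e^{-i\sum_m\ell_m\lambda_{j_m}}\sum_te^{-it(\lambda_{j_1}+\cdots+\lambda_{j_k})},
\]
where $t$ and all $t+\ell_m$ lie in $\{1,\ldots,n\}$. At most $\sum_m|\ell_m|$ values of $t\in\{1,\ldots,n\}$ are missing from the inner sum. Restoring them gives the main term, at a cost bounded by \eqref{sum}. For $k=1$ we have exactly $\E d_j(u)=n\,\ind\{j\equiv0\}\,\E e^{iuZ_0}$.

\medskip\noindent
\emph{Splitting a product.} For bounded random variables $X$, $Y$ and $V_B=(V_b)_{b\in B}$, with $B$ finite,
\begin{equation}\label{prod}
\Cum(XY,V_B)=\Cum(X,Y,V_B)+\sum_{A\subset B}\Cum(X,V_A)\,\Cum(Y,V_{B\setminus A}).
\end{equation}
To see this, put $\E_zW\coloneqq\E(We^{\sum_bz_bV_b})/\E(e^{\sum_bz_bV_b})$ for $z$ near $0$. Cumulants are mixed derivatives of the log moment generating function. Hence $\prod_{b\in A}\partial/\partial z_b$, evaluated at $z=0$, sends $\E_zW$ to $\Cum(W,V_A)$ and sends $\E_z(XY)-\E_zX\,\E_zY$ to $\Cum(X,Y,V_A)$. Take $A=B$ in the latter and apply the Leibniz rule to $\E_zX\,\E_zY$.

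\medskip\noindent
\emph{Riemann sums.} For $x\in\X_n\coloneqq(0,\lambda_{n-1}]\times(-L,L]^2$, let $[x]_n$ be the grid point obtained by rounding each coordinate up. Then
\begin{equation}\label{round}
\int h\dd\mu_n=\int_{\X_n}h([x]_n)\dd\mu(x).
\end{equation}
If $h$ is regular and $t_n\to t$, dominated convergence gives $\int h_{t_n}\dd\mu_n\to\int h_t\dd\mu$, and it shows that the limit is continuous in $t$. Since $\Theta$ is compact, it follows that
\begin{equation}\label{riem}
\sup_{\theta\in\Theta}\Big|\int h_\theta\dd\mu_n-\int h_\theta\dd\mu\Big|\to0 .
\end{equation}

\subsection{Proof of Lemma \ref{lem:cum}}

Multiplying out gives, for all integers $p$ and $q$,
\begin{equation}\label{conv}
\frac1n\sum_{j=0}^{n-1}w(p+j)\,w(q-j)=3+n\,\ind\{p+q\equiv0\}\leq3\,w(p+q).
\end{equation}
We use induction on the number $r$ of quadratic variables among $V_1,\ldots,V_k$, for all $k$ at once, with constants depending on $k$ and $r$. The case $r=0$ follows from \eqref{dft} and the formula for $\E d_j(u)$.

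Let $r\geq1$. By symmetry we may assume $V_1=n^{-1}\sum_ja_jd_j(u)d_{-j}(v)$. Put $B=\{2,\ldots,k\}$ and $j_A=\sum_{b\in A}j_b$. By \eqref{prod},
\[
\Cum(V_1,V_B)=\frac1n\sum_{j=0}^{n-1}a_j\Big\{\Cum\big(d_j(u),d_{-j}(v),V_B\big)+\sum_{A\subset B}\Cum\big(d_j(u),V_A\big)\Cum\big(d_{-j}(v),V_{B\setminus A}\big)\Big\}.
\]
Every cumulant on the right contains fewer than $r$ quadratic variables. The induction hypothesis and \eqref{conv} therefore yield
\[
|\Cum(V_1,V_B)|\leq C\,w(j_B)+C\sum_{A\subset B}\frac1n\sum_{j=0}^{n-1}w(j_A+j)\,w(j_{B\setminus A}-j)\leq C'\,w(j_B).
\]
Since $j_1=0$, this is the claim. \qed

\subsection{Proof of Lemma \ref{lem:clt}}

By the method of moments \citep{fs31} and the Cram\'er--Wold device, it suffices to show that every joint cumulant of $\xi_n$ converges to that of the normal limit. We use the representation
\[
2\Re\int I_n\,g_{t_n}\dd\mu_n=\sum_{\sigma\in\{+,-\}}\int I_n(\sigma x)\,g^\sigma_{t_n}(x)\dd\mu_n(x).
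\]

\emph{Order one.} For $j\not\equiv0$ the $d_j(u)$ are centered. Hence \eqref{dft} gives $\E I_n=f+O(1/n)$ uniformly on the grid, and $\E\xi_n=O(n^{-1/2})$.

\medskip
\emph{Order $k\geq3$.} Each coordinate of $n\int I_n(\sigma x)g^\sigma_{t_n}(x)\dd\mu_n(x)$ is a fixed constant times an average of $M_n^2$ quadratic variables, one for each grid value of $(u,v)$. By Lemma~\ref{lem:cum} and multilinearity, the cumulants of $\xi_n$ of order $k$ are $O(n^{1-k/2})$, which tends to zero.

\medskip
\emph{Order two.} Centered variables satisfy
\[
\Cum(XY,X'Y')=\Cum(X,Y')\Cum(Y,X')+\Cum(X,X')\Cum(Y,Y')+\Cum(X,Y,X',Y').
\]
Let $x=(\lambda_j,u,v)$ and $x'=(\lambda_{j'},u',v')$ with $j,j'\not\equiv0$. Take $X,Y,X',Y'$ to be $d_j(u)$, $d_{-j}(v)$, $d_{j'}(u')$, $d_{-j'}(v')$, and insert \eqref{dft}. This gives, uniformly,
\[
n\,\Cum\big(I_n(x),I_n(x')\big)=2\pi K_n(x,x')+O\Big(\frac{w(j-j')+w(j+j')}{n}\Big),
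\]
where $K_n$ is $K$ with $\delta(\lambda\pm\lambda')$ replaced by $(n/2\pi)\,\ind\{j\pm j'\equiv0\}$. The average of $w$ over a period is $2$, so the error integrates to $O(1/n)$ against $\mu_n\otimes\mu_n$. Thus
\[
\Var(\xi_n)=2\pi\sum_{\sigma,\sigma'}\iint K_n(\sigma x,\sigma'x')\,g^\sigma_{t_n}(x)\,g^{\sigma'}_{t_n}(x')^\top\dd\mu_n(x)\dd\mu_n(x')+O(1/n).
\]
Each indicator selects $j'=j$ or $j'=n-j$, and its factor $n/2\pi$ cancels the mesh in $\lambda'$. Every term is therefore a Riemann sum for the corresponding term of $\Sigma$. The integrands are bounded, and they are continuous in all variables and the parameter wherever $(u,v),(u',v')\notin\mathcal S$. Rounding as in \eqref{round} and dominated convergence give $\Var(\xi_n)\to\Sigma(g_t)$. \qed

\subsection{Proof of Lemma \ref{lem:ulln}}

For fixed $\theta$, the integral is $O_p(n^{-1/2})$ by Lemma~\ref{lem:clt} applied to $g$ and $ig$. For $\eta>0$, let $U_\eta\coloneqq\{x\in\X:\dist((u,v),\mathcal S)<\eta\}$. The function $g$ is uniformly continuous on the compact set $\Theta\times(\X\setminus U_\eta)$. So there is a finite set $T\subset\Theta$ such that every $\theta$ has some $t\in T$ with $|g_\theta-g_t|\leq\eta+2\|g\|_\infty\ind_{U_\eta}$. The supremum is then at most
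\[
\max_{t\in T}\Big|\int(I_n-f)\,g_t\dd\mu_n\Big|+\int|I_n-f|\,\big(\eta+2\|g\|_\infty\ind_{U_\eta}\big)\dd\mu_n .
\]
The first term is $o_p(1)$. On the grid, $\E|d_j(u)|^2=\Cum(d_j(u),d_{-j}(-u))=O(n)$, so $\E|I_n-f|\leq C$ by the Cauchy--Schwarz inequality. By \eqref{round}, the second term thus has expectation at most $C\{\eta+\mu(U_{2\eta})\}$ for large $n$, with $C$ independent of $\eta$. This bound vanishes as $\eta\downarrow0$, because $\mathcal S$ is closed and null. Markov's inequality completes the proof. \qed

\subsection{Proof of Theorem \ref{thm}}

\subsubsection{Proof of (i)}

Put
\[
\Lambda(\theta)\coloneqq D(f,f_\theta),\qquad\Lambda_n(\theta)\coloneqq D_n(f,f_\theta),\qquad R_n(\theta)\coloneqq2\Re\int(I_n-f)\,\overline{f_\theta}\dd\mu_n .
\]
Expanding the square shows that $D_n(I_n,f_\theta)$ and $\Lambda_n(\theta)-R_n(\theta)$ differ by a term free of $\theta$. Bounded derivatives allow differentiation under the integral sign in the interior of $\Theta$. By \eqref{riem}, $\Lambda_n\to\Lambda$ and $\nabla^2\Lambda_n\to\nabla^2\Lambda$ uniformly, with continuous limits. By Lemma~\ref{lem:ulln}, $R_n$ and $\nabla^2R_n$ tend to zero uniformly, in probability.

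Since $\theta_0$ is the unique minimizer of the continuous function $\Lambda$ on a compact set, it follows that $\theta_n\to\theta_0$ and that $\hat\theta_n\to\theta_0$ in probability. With probability tending to one, both lie in an open ball around $\theta_0$ contained in $\Theta$. Then $\nabla\Lambda_n(\theta_n)=0$, and the mean value theorem, applied to each coordinate, gives
\[
0=\nabla(\Lambda_n-R_n)(\hat\theta_n)=-\nabla R_n(\theta_n)+H_n(\hat\theta_n-\theta_n).
\]
Each row of $H_n$ is the corresponding row of $\nabla^2(\Lambda_n-R_n)$ at a point between $\theta_n$ and $\hat\theta_n$. Hence $H_n\to\nabla^2\Lambda(\theta_0)=\bm J$ in probability. Lemma~\ref{lem:clt}, with $g_\theta=\overline{\nabla f_\theta}$ and $t_n=\theta_n$, gives $\sqrt n\,\nabla R_n(\theta_n)\tolaw\mathcal N(0,\bm I)$. The first assertion follows from Slutsky's lemma.

If $\sqrt n(\theta_n-\theta_0)\to0$, then \eqref{main} follows. Conversely, suppose that \eqref{main} holds. The sequence $\sqrt n(\theta_n-\theta_0)$ is bounded by tightness. Translation by any of its limit points preserves the limit law, so the only limit point is $0$. \qed

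\subsubsection{Proofs of (ii) and (iii)}

The mean value theorem also gives $0=\nabla\Lambda_n(\theta_0)+H_n'(\theta_n-\theta_0)$ with $H'_n\to\bm J$. Hence, for large $n$,
\begin{equation}\label{bias}
\|\theta_n-\theta_0\|\leq C\,\Big\|\int G\dd\mu_n\Big\|,\qquad G\coloneqq2\Re\big\{(f_{\theta_0}-f)\,\overline{\nabla f_{\theta_0}}\big\}.
\end{equation}
If $f\in\mathcal F$, then $f=f_{\theta_0}$ by the uniqueness of $\theta_0$. So $G=0$, which proves (ii).

For (iii), note that $\int G\dd\mu=\nabla\Lambda(\theta_0)=0$, and that $G$ is bounded and satisfies \eqref{holder}. Put $\rho(x)\coloneqq\min\{1,\dist((u,v),\mathcal S)\}$. Rounding moves $\lambda$ by at most $2\pi/n$ and $(u,v)$ by less than $3L/M_n$. If $x\in\X_n$ and $\rho(x)>6L/M_n$, we may therefore apply \eqref{holder} with $\varepsilon=\rho(x)/2$ and obtain
\[
\|G([x]_n)-G(x)\|\leq C\rho(x)^{-\tau}\big(n^{-\alpha}+M_n^{-\beta}\big).
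\]
The remaining points of $\X$ have measure $O(n^{-1}+M_n^{-1})$. Since $\mu(\rho\leq\varepsilon)=O(\varepsilon)$ and $\tau<1$, we have $\int\rho^{-\tau}\dd\mu\leq C\sum_{m\geq0}2^{m(\tau-1)}<\infty$. By \eqref{round}, $\int G\dd\mu_n=O(n^{-\alpha}+M_n^{-\beta})$, and (iii) follows from \eqref{bias}. \qed

\subsection{Proof of Proposition \ref{prop}}

We first check the regularity hypotheses, with $\mathcal S=\{(0,0)\}$ and $\tau=0$. The family $f_\theta$ is smooth and identifiable, and \eqref{sum} holds by independence. Since ${\rm P}(Z>z)\leq Cz^{-\beta}$, the characteristic function $\phi$ of $Z$ satisfies
\[
|\phi(u+s)-\phi(u)|\leq\E\min\{2,|s|Z\}=\int_0^2{\rm P}(|s|Z>y)\dd y\leq C|s|^\beta .
\]
Each spectrum of $\{Z_t\}$ is constant in the frequencies and is a polynomial in values of $\phi$ at sums of its arguments. All these spectra are thus globally $\beta$-H\"older, and the condition on the exponents reduces to $\beta>1/2$.

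Next we compute the criteria. Put $\psi(u)\coloneqq e^{iu}-1$, and recall that $2\pi f(x)=\Cum(e^{iuZ},e^{ivZ})$. The average of $|\psi|^2$ is $2$, both over $[-\pi,\pi]$ and over the $u$-grid. The corresponding averages of $e^{iuZ}\overline{\psi(u)}$ are
\[
Y\coloneqq\ind\{Z=1\}-\ind\{Z=0\}\qquad\text{and}\qquad Y_n\coloneqq Y-\ind\{Z\geq M_n\}.
\]
For the second, the grid coincides with $(2\pi/M_n)\mathbb Z$ modulo $2\pi$, so the average is the indicator that $M_n$ divides $Z-1$ minus the indicator that $M_n$ divides $Z$. Every possible value $Z\geq M_n$ is a multiple of $M_n$. Up to terms free of $\theta$, we obtain
\[
D(f,f_\theta)=2\pi\big(4\theta^2-2\theta\,\Var\,Y\big),\qquad D_n(f,f_\theta)=2\pi\,\frac{n-1}{n}\big(4\theta^2-2\theta\,\Var\,Y_n\big).
\]
With $p_n\coloneqq{\rm P}(Z\geq M_n)=2^{\beta-1}M_n^{-\beta}$, we have $\Var\,Y=1/2$ and $\Var\,Y_n=1/2+p_n-p_n^2$. Hence $\theta_0=1/8$ is the unique minimizer and is interior, $\bm J=16\pi$, and
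\[
\theta_n-\theta_0=\frac{p_n(1-p_n)}{4}\sim2^{\beta-3}M_n^{-\beta}.
\]
The equivalence now follows from Theorem~\ref{thm}(i). If $M_n\asymp n^c$ with $1/2<c<1/(2\beta)$, then $n^{-1/2}M_n\to\infty$, so the last remaining hypothesis holds. However, $\sqrt n(\theta_n-\theta_0)\to+\infty$, while $\sqrt n(\hat\theta_n-\theta_n)=O_p(1)$. \qed

\end{document}
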